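\documentclass{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts,theorem}

\title{Stability of Poisson Equilibria and Relative Equilibria\\
by Invariant Neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark1}[theorem]{Remark}
\newenvironment{remark}{\begin{remark1}\rm}{\end{remark1}}
\newtheorem{definition1}[theorem]{Definition}
\newenvironment{definition}{\begin{definition1}\rm}{\end{definition1}}
\newtheorem{example1}[theorem]{Example}
\newenvironment{example}{\begin{example1}\rm}{\end{example1}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ro}{{\rm o}}
\newcommand{\Ad}{\operatorname{Ad}}
\newenvironment{proof}[1][Proof]
{\begin{trivlist}\item[]{\bf #1. }}
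{\hspace*{\fill}$\blacksquare$\end{trivlist}}

\begin{document}\maketitle

\begin{abstract}
\noindent
We give a short, direct proof of the theorem of Patrick, Roberts and Wulff
that a Poisson equilibrium is stable if the energy isolates it among the
points whose symplectic leaves cannot be separated from its own. The
hypothesis implies that the closed invariant neighbourhoods of the
equilibrium have no other point in common. A finite intersection of these
then cuts out an arbitrarily small compact region that the flow cannot
leave. The same argument, applied on a transversal to a group orbit, proves
their topological test for $G$-stability without Poisson reduction, and
for actions which need be neither free nor proper. We also obtain their
$A$-stability theorem without using a normal form.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A conserved function with a strict local minimum at an equilibrium proves
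stability by providing small invariant neighbourhoods, namely the parts of
its sublevel sets near that point. This argument goes back to Dirichlet
\cite{Dirichlet}. A Poisson system conserves its symplectic leaves as well
as its energy, and Arnold \cite{Arnold} and Libermann and Marle \cite{LM}
showed that at a regular point it is enough for the energy to have a
nondegenerate extremum on the leaf. Montaldi \cite{Montaldi} gave a
topological form of the method, for conserved maps with values in a
Hausdorff space.

Leaf spaces are often not Hausdorff, and the general case was settled by
Patrick, Roberts and Wulff \cite{PRW}. They enlarge the leaf through an
equilibrium $x_e$ to a set $T_2^U(x_e)$, made up of all the local leaves
which cannot be separated from it. Their main theorem, which is
Theorem~\ref{PoissonThm} below, says that $x_e$ is stable if no other point
of this set has the same energy. Ortega, Planas-Bielsa and Ratiu \cite{OPR}
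later gave conditions under which this test can be expressed using
continuous Casimirs, and pointed out that in general $T_2^U(x_e)$ is not an
intersection of their level sets.

The only proof of the general theorem that we know is the original one,
which is by contradiction. It chooses an escaping curve for each pair of
nested neighbourhoods, forms nets from the points where these curves cross
the boundaries, and extracts convergent subnets. The limits form a further
net, which converges to the equilibrium. The resulting lemma is then
applied to a map into the product of the leaf space with $\R$.

In this paper we construct the invariant neighbourhoods instead. The
observation we use is that \emph{a point outside the energy level of $x_e$,
or outside $T_2^U(x_e)$, is outside some closed invariant neighbourhood of
$x_e$}. Finitely many of these neighbourhoods cut out a compact set which
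is invariant for a short time, and therefore for all time. There are no
nets, escaping curves, boundary crossings or product leaf spaces in the
argument, and it needs no separation axiom. The whole proof consists of
Lemma~\ref{TrapLem}, Corollary~\ref{TrapCor} and the few lines following
Theorem~\ref{PoissonThm}. It uses two facts from Poisson geometry:
Hamiltonian vector fields are tangent to the leaves, and the leaves form a
foliation near a regular point.

The ingredients have a long history. For locally compact metric spaces
Lemma~\ref{TrapLem} is a variant of Ura's characterisation of stability by
prolongations \cite{Ura,AS}, though we do not use that result. The
intersection of the closed neighbourhoods of a point is its
$\theta$-closure in the sense of Veli\v{c}ko \cite{Velicko}. For relative
equilibria we use Krupa's splitting of an equivariant vector field
\cite{Krupa}, which Klajbor-Goderich \cite{KG} has applied to nonlinear
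stability for proper actions. The three theorems are those of \cite{PRW},
apart from the weaker assumptions on the action in Theorem~\ref{GThm}. What
we contribute is the shorter route to them.

The paper is arranged as follows. Section~\ref{TopSect} contains the
topological argument and Section~\ref{PoissonSect} deduces the main
theorem. Sections~\ref{GSect} and~\ref{ASect}, which are not needed for the
main theorem, treat the $G$-stability and $A$-stability of relative
equilibria. Results of \cite{PRW} are referred to by their numbers in the
arXiv version, and none of them is used in our proofs.

\section{Compactness and Stability}
\label{TopSect}

In this section $X$ is any topological space and $\phi$ is a \emph{local
flow} on $X$. By this we mean a continuous map $(z,t)\mapsto\phi_t(z)\in X$,
defined on an open subset of $X\times\R$ containing $X\times\{0\}$, such
that $\phi_0$ is the identity and $\phi_{t+s}(z)$ is defined and equal to
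$\phi_t(\phi_s(z))$ whenever the latter is defined. Continuous flows, and
the flows of smooth vector fields whether complete or not, are examples.

A set $N$ is \emph{invariant} if $\phi_t(z)\in N$ whenever $z\in N$ and
$\phi_t(z)$ is defined. A \emph{conserved map} is a continuous map on $X$
whose fibres are invariant. A point $x$ is \emph{stable} if, for each of
its neighbourhoods, all trajectories starting close enough to $x$ exist and
stay in that neighbourhood for all $t\in\R$. We say that $X$ is
\emph{locally compact at $x$} if every neighbourhood of $x$ contains a
compact one.

\begin{lemma}{\rm(Trapping Lemma)}\label{TrapLem}
Let $X$ be locally compact at $x$. Suppose that each $z\ne x$ in some
neighbourhood $U$ of $x$ lies outside a closed invariant neighbourhood of
$x$. Then every neighbourhood of $x$ contains a compact neighbourhood $V$
of $x$ such that, for all $t\in\R$, the map $\phi_t$ is defined on $V$ and
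$\phi_t(V)\subseteq V$. In particular $x$ is stable.
\end{lemma}

\begin{proof}
Inside the given neighbourhood choose a compact neighbourhood
$K\subseteq U$ of $x$, and let $O$ be its interior. The compact set
$K\setminus O$ is covered by complements of closed invariant neighbourhoods
of $x$, hence by finitely many of them. The intersection $N$ of these
finitely many neighbourhoods misses $K\setminus O$, so
\[
V:=N\cap K=N\cap O
\]
is a compact neighbourhood of $x$. The open set
$\{(z,t):\phi_t(z)\in O\}$ contains $V\times\{0\}$, and so by compactness
it contains $V\times[-\delta,\delta]$ for some $\delta>0$. Since $N$ is
invariant, $\phi_t(V)\subseteq N\cap O=V$ for $|t|\le\delta$. Iterating
gives the same inclusion for all $t$.
\end{proof}

Conserved maps supply closed invariant neighbourhoods. The points which
these neighbourhoods exclude are described by the following notion from
\cite{PRW}.

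\begin{definition}
For a point $y$ of a topological space $Y$, let $T_2(y)$ be the set of
$y'\in Y$ such that $y$ and $y'$ do not have disjoint neighbourhoods.
\end{definition}
If $Y$ is Hausdorff then $T_2(y)=\{y\}$.

\begin{corollary}\label{TrapCor}
Let $X$ be locally compact at $x$ and let $f_i\colon X\to Y_i$ be conserved
maps into arbitrary topological spaces. If $x$ is an isolated point of
$\bigcap_i f_i^{-1}\bigl(T_2(f_i(x))\bigr)$, then the conclusions of
Lemma~\ref{TrapLem} hold.
\end{corollary}

\begin{proof}
For each $z\ne x$ near $x$ there are an index $i$ and disjoint open sets
$W\ni f_i(z)$ and $W'\ni f_i(x)$. The set $X\setminus f_i^{-1}(W)$ is
closed and invariant and omits $z$. It is a neighbourhood of $x$ because it
contains $f_i^{-1}(W')$.
\end{proof}

For a single map this gives \cite[Corollary 2.4]{PRW}.

\begin{remark}
We do not need the confinement lemma for curves \cite[Lemma 2.3]{PRW}, but
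it follows from the same construction. With a single map $f$, and no flow,
the set $N$ built above is a union of fibres of $f$. If $K$ is closed, as
it is when $X$ is Hausdorff, then $V=N\cap K=N\cap O$ is both closed and
open in $N$. Hence $V$ contains every curve which starts in $V$ and on
which $f$ is constant.

For curves, local compactness has to be understood to provide closed
compact neighbourhoods. Indeed, let $X=\{x,z\}$ have $\{x\}$ as its only
nontrivial open set, and let $f$ be constant. Then the curve which equals
$x$ on $[0,1)$ and $z$ at time $1$ is continuous and leaves $\{x\}$.
Lemma~\ref{TrapLem} shows that no such proviso is needed for flows.
\end{remark}

\section{Poisson Equilibria}
\label{PoissonSect}

In this section we state and prove the main theorem,
\cite[Theorem 3.1]{PRW}.

Let $X$ be a finite dimensional Poisson manifold. Each open set
$U\subseteq X$ is again a Poisson manifold. Let $L^U\colon U\to Z^U$ be the
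quotient map onto its space of connected symplectic leaves, with the
quotient topology. We also write $L^U(x)$ for the leaf of $U$ through $x$,
with its manifold topology. It is an open subset of the leaf of $X$ through
$x$. Put
\[
T_2^U(x)=(L^U)^{-1}\bigl(T_2(L^U(x))\bigr).
\]
An equilibrium is \emph{leafwise stable} if it is stable for the flow on
its own leaf. A point is \emph{regular} if the Poisson tensor has constant
rank near it.

\begin{theorem}\label{PoissonThm}
Let $x_e$ be an equilibrium of the Poisson system on $X$ with Hamiltonian
$h$. Let $F$ be $h$, or any other conserved map from $X$ to a Hausdorff
space, and put $E=F^{-1}(F(x_e))$.
\begin{enumerate}
\item If $E\cap L^U(x_e)=\{x_e\}$ for some open $U\ni x_e$, then $x_e$ is
leafwise stable.
\item If $E\cap T_2^U(x_e)=\{x_e\}$ for some open $U\ni x_e$, then $x_e$ is
stable.
\item If $x_e$ is regular, then $T_2^U(x_e)=L^U(x_e)$ for arbitrarily small
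open $U\ni x_e$, and the hypothesis of part 1 implies that $x_e$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
The Hamiltonian vector field restricts to each of the manifolds $L^U(x_e)$
and $U$. The trajectories of these restrictions are trajectories of the
original system, so it suffices to prove stability for the restrictions.
Since $F$ has Hausdorff values, $E=F^{-1}\bigl(T_2(F(x_e))\bigr)$.

\smallskip\noindent{\em 1.}\quad
Use Corollary~\ref{TrapCor} on $L^U(x_e)$, with the conserved map $F$.

\smallskip\noindent{\em 2.}\quad
Use Corollary~\ref{TrapCor} on $U$, with the two conserved maps $F$ and
$L^U$.

\smallskip\noindent{\em 3.}\quad
Near $x_e$ the Hamiltonian vector fields span an involutive distribution of
constant rank. By the Frobenius theorem, any open $U\ni x_e$ contains a
coordinate box $U'=B_1\times B_2$ about $x_e$ whose leaves are the sets
$B_1\times\{b\}$. Its leaf space is $B_2$, which is Hausdorff. Therefore
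$T_2^{U'}(x_e)=L^{U'}(x_e)\subseteq L^U(x_e)$. If $U$ satisfies the
hypothesis of part 1, then $U'$ satisfies that of part 2.
\end{proof}

The neighbourhoods in the proof can often be written down, as in the
following example from \cite{PRW}.

\begin{example}
Give $\R^3\cong\mathit{sl}(2,\R)^*$ the bracket
$\{f,g\}=\nabla C\cdot(\nabla f\times\nabla g)$, where
$C=\frac12(x^2+y^2-z^2)$. Let $h=z+bx+O(x^2+y^2+z^2)$ with $|b|<1$. The sets
$\{|C|\le\epsilon,\ |h|\le\epsilon\}$, for $\epsilon>0$, are closed
invariant neighbourhoods of the origin. A point common to all of them has
$h=0$ and lies on the cone $C=0$, where $|h|\ge(1-|b|)|z|-O(z^2)$. So the
origin is the only common point in some neighbourhood of the origin, and it
is stable although $dh(0)\ne0$.
\end{example}

\section{Hamiltonian Relative Equilibria}
\label{GSect}

In this section we prove the topological test for $G$-stability,
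\cite[Theorem 4.2]{PRW}. The original proof transfers a Poisson structure
from the orbit space to a slice, and then compares the leaf space of the
slice with that of $\g^*$. Neither step is needed, because
Corollary~\ref{TrapCor} applies to any vector field and any conserved maps.

Let a Lie group $G$ act symplectically on a finite dimensional symplectic
manifold $P$, with a momentum map $J\colon P\to\g^*$ satisfying
$J(gp)=\Ad^*_{g^{-1}}J(p)$. We do not assume that the action is free or
proper. Let $H$ be an invariant Hamiltonian with vector field $X_H$. Its
flow $\Phi_t$ commutes with $G$ and conserves $H$ and $J$.

Fix a relative equilibrium $p_e$, so that $X_H(p_e)\in\g p_e$, and put
$\mu_e=J(p_e)$. The point $p_e$ is \emph{$G$-stable} if, for each
$G$-invariant neighbourhood of $p_e$, all trajectories starting close
enough to $p_e$ stay in that neighbourhood for all time. A
\emph{transversal} is a submanifold $S\ni p_e$ such that
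$T_{p_e}P=\g p_e\oplus T_{p_e}S$. Every slice at $p_e$ is a transversal.

\begin{theorem}\label{GThm}
Let $F$ be $H$, or any other $G$-invariant conserved map from $P$ to a
Hausdorff space. Suppose that for some transversal $S$, some open
neighbourhood $U_S$ of $p_e$ in $S$ and some open neighbourhood $\Omega$ of
$\mu_e$ in $\g^*$,
\begin{equation}\label{GCond}
F^{-1}\bigl(F(p_e)\bigr)\cap J^{-1}\bigl(T_2^{\Omega}(\mu_e)\bigr)\cap U_S
=\{p_e\}.
\end{equation}
Then $p_e$ is $G$-stable.
\end{theorem}

The proof uses the following local form of Krupa's decomposition
\cite{Krupa}.

\begin{lemma}\label{KrupaLem}
After shrinking a transversal $S$, there is a vector field $Y$ on $S$ with
the following property. For each integral curve $s\colon I\to S$ of $Y$,
with $0\in I$, there is a smooth curve $g\colon I\to G$ such that $g(0)=1$
and
\begin{equation}\label{KrupaEq}
\Phi_t\bigl(s(0)\bigr)=g(t)s(t),\qquad
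J\bigl(s(t)\bigr)=\Ad^*_{g(t)}J\bigl(s(0)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\m$ be a complement in $\g$ to the isotropy algebra of $p_e$. The
linear map $\m\times T_sS\to T_sP$, $(\xi,v)\mapsto\xi s+v$, is an
isomorphism at $s=p_e$, and hence at all nearby $s\in S$. So, after
shrinking $S$, we can write $X_H(s)=\xi(s)s+Y(s)$ with $\xi\colon S\to\m$
smooth and $Y$ a smooth vector field on $S$.

Given $s(t)$, solve $\dot g=g\,\xi(s(t))$ with $g(0)=1$. This equation is
left invariant, so its solution exists on all of $I$. Then
\[
\frac{d}{dt}(gs)=g\bigl(\xi(s)s+Y(s)\bigr)=gX_H(s)=X_H(gs),
\]
which is the first identity. The second follows from it because $J$ is
conserved and equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GThm}]
Shrink $S$ so that Lemma~\ref{KrupaLem} applies, $S\subseteq U_S$ and
$J(S)\subseteq\Omega$. The first identity in (\ref{KrupaEq}) shows that $Y$
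conserves $F$. The second shows that $J(s(t))$ is a smooth path in a
coadjoint orbit. This path lies in $\Omega$, so it stays in one leaf of
$\Omega$. Thus $Y$ also conserves $L^\Omega\circ J$, and (\ref{GCond}) is
the hypothesis of Corollary~\ref{TrapCor} for these two maps.

Given a $G$-invariant neighbourhood $U$ of $p_e$, we therefore obtain a
neighbourhood $V\subseteq U\cap S$ of $p_e$ in $S$ which the flow of $Y$
maps into itself for all time. By (\ref{KrupaEq}) and equivariance,
$\Phi_t(GV)\subseteq GV\subseteq U$ for all $t$. Finally, $GV$ is a
neighbourhood of $p_e$ in $P$, since the map $G\times S\to P$,
$(g,s)\mapsto gs$, is a submersion at $(1,p_e)$.
\end{proof}

\begin{remark}
The $G$-invariance of $F$ is implicit in \cite{PRW}, where $F$ has to
descend to $P/G$, and it cannot be dropped. In the example of Libermann and
Marle discussed at the end of \cite[Section 4]{PRW}, the level set
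$J^{-1}(\mu_e)$ is a single group orbit. So $F=J$ satisfies (\ref{GCond}),
but $p_e$ is not $G$-stable.
\end{remark}

\section{From $G$-Stability to $A$-Stability}
\label{ASect}

In this section we show that Lemma~\ref{KrupaLem} also yields
\cite[Theorem 5.2]{PRW}. We follow the idea of the original proof, which is
to read off the drift along the group from conservation of momentum, but a
transversality argument replaces the Marle--Guillemin--Sternberg normal
form. As in \cite{PRW}, we now assume that the action is free and proper.

\begin{definition}
Let $A\subseteq G$. The point $p_e$ is \emph{$A$-stable} if for each
neighbourhood $U$ of $p_e$ there is a neighbourhood $U'$ of $p_e$ such that
$\Phi_t(U')\subseteq AU$ for all $t$.
\end{definition}

Choose a complement $\n$ to the isotropy algebra $\g_{\mu_e}$ in $\g$, and
let $\n^\ro\subseteq\g^*$ be its annihilator. Let $V$ be a neighbourhood of
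$0$ in $\n^\ro$ and $W$ a neighbourhood of $1$ in $G$. For $\nu\in V$ let
$Z_\nu$ be the connected component of $1$ in
$\{g\in G:\Ad^*_g(\mu_e+\nu)\in\mu_e+V\}$, and put
\[
A_{V,W}=\bigcup_{g\in W}\ \bigcup_{\nu\in V}gZ_\nu g^{-1}.
\]

\begin{theorem}\label{AThm}
A $G$-stable relative equilibrium $p_e$ is $A_{V,W}$-stable for all such
$V$ and $W$.
\end{theorem}

\begin{proof}
By equivariance $dJ(p_e)$ maps $\g p_e$ onto $\g\mu_e=\g_{\mu_e}^\ro$,
which is a complement to $\n^\ro$ in $\g^*$. Hence
$Q=J^{-1}(\mu_e+\n^\ro)$ is a submanifold near $p_e$, and
$T_{p_e}Q+\g p_e=T_{p_e}P$. We can therefore choose a transversal
$S\subseteq Q$. Shrink it so that Lemma~\ref{KrupaLem} applies,
$J(S)\subseteq\mu_e+V$, and $(g,s)\mapsto gs$ is a diffeomorphism of
$G\times S$ onto an open set. The last condition can be met because the
action is free and proper.

Given $U$, choose a neighbourhood $W_0\subseteq W$ of $1$ and a compact
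neighbourhood $K$ of $p_e$ in $S$ such that $W_0K\subseteq U$. By
$G$-stability there is a neighbourhood $O$ of $p_e$ in $S$ with
$\Phi_t(O)\subseteq GK$ for all $t$. Let $s(t)$ be the maximal integral
curve of $Y$ starting at a point $s_0\in O$, and write $J(s_0)=\mu_e+\nu$.
The first identity in (\ref{KrupaEq}) forces $s(t)\in K$, so $s(t)$ exists
for all $t$. The second gives $\Ad^*_{g(t)}(\mu_e+\nu)\in\mu_e+V$, so the
path $g(t)$, which starts at $1$, lies in $Z_\nu$. For $g_0\in W_0$ it
follows that
\[
\Phi_t(g_0s_0)=\bigl(g_0g(t)g_0^{-1}\bigr)\,g_0s(t)\in A_{V,W}\,U .
\]
Thus $U'=W_0O$ has the required property.
\end{proof}

\footnotesize\frenchspacing
\end{document}
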